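\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\begin{document}
\title{Spin Kostka polynomials and coefficient extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the iterative formula of Jing and Liu for the spin Kostka polynomials $K^-_{\xi\mu}(t)$. The formula is read off from the symmetrization that defines Schur's $Q$-function, by sorting its terms according to the exponent of the first variable. No operators or scalar products are needed. As an application, the same sorting yields a direct proof of Aokage's conjecture, which was first settled by Jing and Liu.
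\end{abstract}

\section{Introduction}

The Kostka--Foulkes polynomials $K_{\la\mu}(t)$ arise when a Schur function is expanded in the Hall--Littlewood basis $P_\mu(x;t)$. By the work of Lusztig \cite{Lu} and Kato \cite{Ka} they are $t$-analogues of weight multiplicities, and they can be computed by a recurrence of Morris \cite{Mo} that removes the first part of $\mu$. Bryan and Jing \cite{BJ} derived an iteration of this kind from the vertex operators of \cite{J}.

Wan and Wang \cite{WW} replaced the Schur function by Schur's $Q$-function $Q_\xi$. They showed that the resulting spin Kostka polynomials $K^-_{\xi\mu}(t)$ are, up to normalization, graded multiplicities for the Hecke--Clifford algebra and $t$-weight multiplicities for the queer Lie superalgebra. Jing and Liu \cite[Theorem 3.5]{JL} then found the iterative formula
\begin{equation}\label{e:intro}
K^-_{\xi\mu}(t)=\sum_{i=1}^{l(\xi)}\ \sum_{\tau\models\xi_i-\mu_1}\ \sum_{\la\vdash |\xi|-\xi_i}(-1)^{i-1}2t^{\xi_i-\mu_1}(1+t^{-1})^{l(\tau)}B(\la,\mu^{[1]}-\tau)K^-_{\xi^{\hat i}\la}(t),
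\end{equation}
whose notation is explained below. Their proof is the only one we know of. It constructs a new vertex operator for the $Q$-functions, shows that this operator realizes $Q_\xi$, and establishes three commutation relations. These are used in two inductions, and the result is combined with the vertex operator realization and the straightening rule for Hall--Littlewood functions.

The aim of this note is to prove \eqref{e:intro} directly from the definition of $Q_\xi$ as a sum over the rearrangements $\beta$ of $(\xi_1,\dots,\xi_l,0,\dots,0)$. The number $K^-_{\xi\mu}(t)$ is the coefficient of $x^\mu$ in an explicit multiple of this sum. Terms with $\beta_1=0$ contain no positive power of $x_1$ and drop out. Terms with $\beta_1=\xi_i$ share a common factor, and they add up to the $i$th summand of \eqref{e:intro}. The sign $(-1)^{i-1}$ counts the entries of $\beta$ that exceed $\beta_1$.

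Two classical facts enter. The first is the coefficient formula just mentioned. It is dual to the raising operator formula \cite[III, (2.15$'$)]{M}, and for spin Kostka polynomials it appears in \cite[\S3.4]{WW}. The second is the straightening rule \cite[III, \S2, Example 2]{M}, which serves only to identify the coefficients $B$. We prove both, so that the proof of \eqref{e:intro} quotes nothing beyond the definitions and the fact that the $P_\mu$ form a basis. The idea of splitting off the first row is that of Morris's recurrence; see Shimozono and Weyman \cite{SW} for a generating function treatment in the Schur case. What we add is the observation that, for strict $\xi$, the defining sum of $Q_\xi$ splits in this way term by term (Proposition \ref{p:key}).

Section \ref{S:HL} contains the two classical facts. The iterative formula is proved in Section \ref{S:spin} (Theorem \ref{t:main}), and Section \ref{S:Aok} treats Aokage's conjecture. Statement numbers in \cite{JL} and \cite{WW} refer to the arXiv versions.

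\section{Hall--Littlewood functions and coefficient extraction}\label{S:HL}

Let $\mathbb N=\{0,1,2,\dots\}$. We write $\mathcal P_n$ and $\mathcal{SP}_n$ for the sets of partitions and of strict partitions of $n$, and $\la\vdash n$ for $\la\in\mathcal P_n$. For an integer vector $\alpha$, let $|\alpha|$ be the sum of its entries and $l(\alpha)$ the number of its nonzero entries. A partition with at most $m$ parts is regarded as an element of $\mathbb N^m$ by appending zeros.

Let $W_m(\la)$ be the set of $\beta\in\mathbb N^m$ whose nonzero entries are the parts of $\la$ in some order. It is empty if $l(\la)>m$. The Hall--Littlewood polynomials are defined by \cite[III, (2.2)]{M}
\begin{equation}\label{e:P}
P_\la(x_1,\dots,x_m;t)=\sum_{\beta\in W_m(\la)}T_\beta(x;t),\qquad
T_\beta(x;t)=x^\beta\prod_{\substack{1\le i,j\le m\\ \beta_i>\beta_j}}\frac{x_i-tx_j}{x_i-x_j}.
\end{equation}
They are the restrictions to $m$ variables of symmetric functions $P_\la(x;t)$, which form a $\mathbb Z[t]$-basis of the ring $\Lambda[t]$ of symmetric functions over $\mathbb Z[t]$ \cite[III, \S2]{M}. Schur's $Q$-function of a strict partition $\xi$ is $Q_\xi=2^{l(\xi)}P_\xi(x;-1)$ \cite[III, \S8]{M}.

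All rational functions below are expanded in powers of $x_j/x_i$ with $i<j$. That is, we work in the ring
\[
\mathbb Z[t][[x_2/x_1,\dots,x_m/x_{m-1}]][x_1^{\pm1},\dots,x_m^{\pm1}],
\]
in which $x_i\pm x_j$ and $x_i-tx_j$ are units for $i<j$. The symbol $[x^\alpha]$ takes the coefficient of $x^\alpha$. For $f\in\Lambda[t]$ and $\alpha\in\mathbb Z^m$, put
\begin{equation}\label{e:c}
c_\alpha(f)=[x^\alpha]\,f(x_1,\dots,x_m)\,\Delta_m,\qquad
\Delta_m=\prod_{1\le i<j\le m}\frac{x_i-x_j}{x_i-tx_j}.
\end{equation}
We allow $m=0$, in which case $c_\emptyset(f)$ is the constant term of $f$.

\begin{prop}\label{p:coef}
If $\mu\in\mathbb N^m$ is a partition, then $c_\mu(f)$ is the coefficient of $P_\mu(x;t)$ in $f$.
\end{prop}

\begin{proof}
By linearity and \eqref{e:P}, it is enough to show that $[x^\mu]T_\beta\Delta_m=\delta_{\beta\mu}$ for all $\beta\in\mathbb N^m$. The factors with $i<j$ and $\beta_i>\beta_j$ cancel, leaving
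\[
T_\beta\Delta_m=x^\beta\prod_{\substack{i<j\\ \beta_i<\beta_j}}\frac{t-x_j/x_i}{1-tx_j/x_i}\ \prod_{\substack{i<j\\ \beta_i=\beta_j}}\frac{1-x_j/x_i}{1-tx_j/x_i}.
\]
A contribution to $x^\mu$ thus comes from integers $k_{ij}\ge0$, indexed by the pairs $i<j$ with $\beta_i\le\beta_j$, such that $\mu-\beta=\sum k_{ij}(\epsilon_j-\epsilon_i)$. Here the $\epsilon_i$ are the unit vectors. The dot product of this equation with $\mu-\beta$ is
\[
\sum_{i}(\mu_i-\beta_i)^2=\sum k_{ij}\bigl((\mu_j-\mu_i)+(\beta_i-\beta_j)\bigr)\le0,
\]
so $\beta=\mu$. Its dot product with $(1,2,\dots,m)$ then gives $\sum k_{ij}(j-i)=0$, so all $k_{ij}$ vanish. For $\beta=\mu$ the first product is empty, and the contribution is $1$.
\end{proof}

We now recall the coefficients $B(\la,\alpha)$. For integers $d\ge1$ and $0\le a\le d/2$, let
\[
C_d(a)=\begin{cases}t& a=0,\\ t^{a+1}-t^{a-1}& 0<2a<d,\\ t^a-t^{a-1}& 2a=d.\end{cases}
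\]
Suppose that $\alpha\in\mathbb Z^m$ is not weakly decreasing, and let $i$ be the least index with $d=\alpha_{i+1}-\alpha_i>0$. A \emph{move} replaces $(\alpha_i,\alpha_{i+1})$ by $(\alpha_{i+1}-a,\alpha_i+a)$ for some $0\le a\le d/2$, and has weight $C_d(a)$. A move raises the vector in lexicographic order and keeps its entries between $\min\alpha$ and $\max\alpha$, so only finitely many sequences of moves start at $\alpha$.

The weight of a sequence is the product of the weights of its moves. For a partition $\la$, let $B(\la,\alpha)$ be the total weight of the sequences that lead from $\alpha$ to $\la$. It is zero if $l(\la)>m$. This is the definition in \cite[\S2]{JL}, with the position $i$ of each move fixed. The need to fix it was pointed out in \cite[\S4]{CJL}; otherwise the passage from $(1,2,3)$ to $(3,2,1)$, for instance, would be counted twice.

\begin{prop}\label{p:straight}
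For $f\in\Lambda[t]$ and $\alpha\in\mathbb Z^m$,
\[
c_\alpha(f)=\sum_{\la\vdash|\alpha|,\ l(\la)\le m}B(\la,\alpha)\,c_\la(f).
\]
\end{prop}

\begin{proof}
Fix $i$, and write $c(u,v)$ for the value of $c_\alpha(f)$ when $(\alpha_i,\alpha_{i+1})=(u,v)$ and the other entries are held fixed. Interchanging $x_i$ and $x_{i+1}$ permutes the expanded factors of $\Delta_m$ other than the one indexed by $(i,i+1)$. Hence the series $(x_i-tx_{i+1})f\Delta_m$ is antisymmetric in $x_i,x_{i+1}$. Comparing its coefficients at $x_i^{u+1}x_{i+1}^v$ and $x_i^vx_{i+1}^{u+1}$ gives
\begin{equation}\label{e:four}
c(u,v)=t\,c(v,u)+t\,c(u+1,v-1)-c(v-1,u+1).
\end{equation}
It follows that, for $d=v-u\ge1$,
\begin{equation}\label{e:move}
c(u,v)=\sum_{0\le a\le d/2}C_d(a)\,c(v-a,u+a).
\end{equation}
Indeed, for $d=1$ and $d=2$ this is \eqref{e:four} with like terms collected. For $d\ge3$, expand $c(u+1,v-1)$ by induction, and use $C_d(1)=tC_{d-2}(0)-1$ and $C_d(a)=tC_{d-2}(a-1)$ for $a\ge2$.

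Now apply \eqref{e:move} at the least ascent until all vectors are weakly decreasing. Those with a negative last entry contribute zero, since $f\Delta_m$ contains no negative power of $x_m$. The others are partitions.
\end{proof}

Taking $f=P_\la$ shows that $B(\la,\alpha)=c_\alpha(P_\la)$. Any other rule for choosing the ascent therefore gives the same coefficients.

\section{Spin Kostka polynomials and the iterative formula}\label{S:spin}

\begin{defn}[\cite{WW}]
For $\xi\in\mathcal{SP}_n$ and $\mu\in\mathcal P_n$, the spin Kostka polynomial $K^-_{\xi\mu}(t)$ is the coefficient of $P_\mu(x;t)$ in $Q_\xi$. In particular, $K^-_{\emptyset\emptyset}(t)=1$.
\end{defn}

Fix $m\ge1$, and write $x=(x_1,\dots,x_m)$ and $x'=(x_2,\dots,x_m)$. Then
\begin{equation}\label{e:D}
\Delta_m=D\cdot\Delta_{m-1}(x'),\qquad D=\prod_{j=2}^m\frac{x_1-x_j}{x_1-tx_j}.
\end{equation}
Following \cite{JL}, let $\xi^{\hat i}$ be $\xi$ with its $i$th part deleted, and let $\mu^{[1]}=(\mu_2,\dots,\mu_m)$. We write $\tau\models r$ if $\tau\in\mathbb N^{m-1}$ and $|\tau|=r$; there is no such $\tau$ when $r<0$. Define $\tilde h_r(x')$ for $r\in\mathbb Z$ by
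\[
\sum_r\tilde h_r(x')z^r=\prod_{j=2}^m\frac{1+x_jz}{1-tx_jz}.
\]
Since $\frac{1+u}{1-tu}=1+(1+t^{-1})\sum_{s\ge1}t^su^s$, we have
\begin{equation}\label{e:h}
\tilde h_r(x')=\sum_{\tau\models r}t^r(1+t^{-1})^{l(\tau)}(x')^\tau.
\end{equation}

\begin{prop}\label{p:key}
For a strict partition $\xi=(\xi_1,\dots,\xi_l)$ and an integer $k\ge1$,
\begin{equation}\label{e:key}
[x_1^k]\,Q_\xi(x)D=\sum_{i=1}^l(-1)^{i-1}2\,\tilde h_{\xi_i-k}(x')\,Q_{\xi^{\hat i}}(x').
\end{equation}
\end{prop}

\begin{proof}
We have $Q_\xi(x)=2^l\sum_{\beta\in W_m(\xi)}T_\beta(x;-1)$. Write $\beta=(\beta_1,\beta')$.

If $\beta_1=0$, then every factor of $T_\beta(x;-1)D$ that involves $x_1$ is a power series in some $x_j/x_1$. Such a term contains no positive power of $x_1$.

Let $\beta_1=\xi_i$. As $\xi$ is strict, exactly $i-1$ entries of $\beta'$ are larger than $\beta_1$, and all the others are smaller. So for each $j\ge2$ the term $T_\beta(x;-1)$ has a factor $\pm\frac{x_1+x_j}{x_1-x_j}$, with the minus sign occurring $i-1$ times. Therefore
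\[
T_\beta(x;-1)D=(-1)^{i-1}x_1^{\xi_i}\prod_{j=2}^m\frac{x_1+x_j}{x_1-tx_j}\cdot T_{\beta'}(x';-1).
\]
The coefficient of $x_1^k$ here is $(-1)^{i-1}\tilde h_{\xi_i-k}(x')T_{\beta'}(x';-1)$. Finally, $\beta'$ runs over $W_{m-1}(\xi^{\hat i})$, and $2^l\sum_{\beta'}T_{\beta'}(x';-1)=2Q_{\xi^{\hat i}}(x')$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.5]{JL}}]\label{t:main}
Let $n\ge1$, $\xi=(\xi_1,\dots,\xi_l)\in\mathcal{SP}_n$ and $\mu=(\mu_1,\dots,\mu_m)\in\mathcal P_n$. Then
\[
K^-_{\xi\mu}(t)=\sum_{i=1}^{l}\ \sum_{\tau\models\xi_i-\mu_1}\ \sum_{\la\vdash n-\xi_i}(-1)^{i-1}2t^{\xi_i-\mu_1}(1+t^{-1})^{l(\tau)}B(\la,\mu^{[1]}-\tau)K^-_{\xi^{\hat i}\la}(t).
\]
\end{thm}

\begin{proof}
By Proposition \ref{p:coef}, $K^-_{\xi\mu}(t)=[x^\mu]\,Q_\xi(x)D\,\Delta_{m-1}(x')$. Extract the coefficient of $x_1^{\mu_1}$ by \eqref{e:key}, and insert \eqref{e:h}. This gives
\[
K^-_{\xi\mu}(t)=\sum_{i=1}^{l}\ \sum_{\tau\models\xi_i-\mu_1}(-1)^{i-1}2t^{\xi_i-\mu_1}(1+t^{-1})^{l(\tau)}\,c_{\mu^{[1]}-\tau}(Q_{\xi^{\hat i}}).
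\]
By Propositions \ref{p:straight} and \ref{p:coef}, the last factor equals $\sum_{\la\vdash n-\xi_i}B(\la,\mu^{[1]}-\tau)K^-_{\xi^{\hat i}\la}(t)$.
\end{proof}

\begin{exmp}
Take $\xi=(3)$ and $\mu=(1^3)$. The vectors $\mu^{[1]}-\tau$ are $(-1,1)$, $(0,0)$ and $(1,-1)$, for which $B(\emptyset,\cdot)$ equals $t-1$, $1$ and $0$. Hence
\[
K^-_{(3)(1^3)}(t)=2t(1+t)(t-1)+2(1+t)^2=2(1+t+t^2+t^3).
\]
In particular, vectors with negative entries must be kept. For $\xi=(3,2)$ and $\mu=(2,2,1)$ both parts of $\xi$ contribute:
\[
K^-_{(3,2)(2,2,1)}(t)=2(1+t)\bigl(K^-_{(2)(1,1)}(t)+K^-_{(2)(2)}(t)\bigr)-2K^-_{(3)(2,1)}(t)=4(1+t)^2.
\]
Both values agree with the tables in \cite{JL}.
\end{exmp}

\begin{rem}
The operator identities \cite[Theorem 3.3]{JL} can also be recovered. In the notation of that paper, the definition of $H^*(z)$ amounts to
\[
(H_k^*f)(x')=[x_1^k]\,f(x_1,x')D.
\]
Thus \eqref{e:key}, for all $m$, is their formula for $H^*_kQ_\xi$ with $k\ge1$. (The restriction on $k$ is necessary, as $H_0^*.1=1$ shows.) Iterating the displayed equation gives $\langle H_{\alpha_1}\cdots H_{\alpha_m}.1,f\rangle=c_\alpha(f)$. Their formula for $\tilde h_k^*H_\mu$ is then the expansion of $c_\mu(\tilde h_kf)$ by \eqref{e:h}.
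\end{rem}

\section{Aokage's conjecture}\label{S:Aok}

Define $g_{\mu\la}$ by $P_\mu(x;-1)=\sum_\la g_{\mu\la}s_\la$, where $\mu$ need not be strict. The next statement was conjectured by Aokage \cite{A}. Jing and Liu \cite[Theorem 4.8]{JL} deduced it from a formula for two-row $Q$-functions, together with identities of \cite{A} that come from tensor products of spin representations. The argument of Proposition \ref{p:key} gives it directly.

\begin{thm}
Let $r\ge1$, $0\le j<2r$ and $\la=(2r-j,1^j)$. Then $g_{(r,r)\la}=0$ if $j<r$, and $g_{(r,r)\la}=(-1)^{r+j}$ if $j\ge r$.
\end{thm}

\begin{proof}
Take $m=j+1$. Since $P_\la(x;0)=s_\la$, Proposition \ref{p:coef} and \eqref{e:D} at $t=0$ show that $g_{(r,r)\la}$ is the coefficient of $s_{(1^j)}(x')$ in
\[
G=[x_1^{2r-j}]\,P_{(r,r)}(x;-1)\prod_{q=2}^m(1-x_q/x_1).
\]
As before, the terms of \eqref{e:P} with $\beta_1=0$ contribute nothing. In each remaining term, $\beta_1=\beta_p=r$ for a single $p\ge2$, and
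\[
T_\beta(x;-1)\prod_{q=2}^m(1-x_q/x_1)=x_1^r\prod_{q=2}^m(1+x_q/x_1)\cdot\frac{x_1-x_p}{x_1+x_p}\,T_{\beta'}(x';-1).
\]
Write $\frac{1-u}{1+u}=\sum_{s\ge0}\kappa_su^s$, so that $\kappa_0=1$ and $\kappa_s=2(-1)^s$ for $s\ge1$. By \eqref{e:P}, the sum of $x_p^sT_{\beta'}(x';-1)$ over $p$ is $P_{(r+s)}(x';-1)$. Hence, with $e_a$ the elementary symmetric functions,
\[
G=\sum_{s=0}^{j-r}\kappa_s\,e_{j-r-s}(x')\,P_{(r+s)}(x';-1).
\]
This is zero if $j<r$.

Let $j\ge r$. The involution $\omega$ sends $s_{(1^j)}$ to $s_{(j)}$ and $e_a$ to the complete symmetric function $h_a$. It fixes $P_{(b)}(x;-1)$, which is a polynomial in the odd power sums \cite[III, \S8]{M}. So for $a+b=j$, the coefficient of $s_{(1^j)}$ in $e_aP_{(b)}(x;-1)$ equals that of $s_{(j)}$ in $h_aP_{(b)}(x;-1)$. The latter is the value of this product at $(1,0,0,\dots)$, namely $1$. Therefore $g_{(r,r)\la}=\sum_{s=0}^{j-r}\kappa_s=(-1)^{j-r}$.
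\end{proof}

\end{document}
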